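\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\nt}{{\sim}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Validity of Quantum Machines under a Change of Basis: The Exact Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benioff defined truth, validity, consistency and completeness for a quantum machine that prints sentences about its own output. He observed that validity can be lost if the output is read in another basis. The extent of this loss is determined here. The reading bases form a manifold of dimension 20. For every machine, whatever its memory and dynamics, the bases in which it is valid lie in an algebraic set of dimension at most 18. In almost every basis the output contains, with probability one, a sentence together with the word that refutes it. The bound is attained by a machine with 135 internal states that is both valid and complete on an 18 dimensional set of bases. For spin 2 output, a machine that is complete for one axis is inconsistent for almost every axis. These limits depend on writing one symbol per site. With 30 sites per symbol, a finite machine can be valid and complete in every basis, although each site is still measured separately.
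\end{abstract}

\section{Introduction}

A quantum system that writes text leaves behind a quantum state. The state becomes a string of symbols only after a reader has chosen a basis. If the text is to have meaning, one would like to know how much the writer and the reader must agree on beforehand.

Benioff \cite{B01,B99} gave a model in which this question is precise. It is a quantum version of a machine of Smullyan \cite{Smullyan}, which prints sentences saying that certain words are or are not printed. The machine is valid if its sentences are true on the paths that contain them, and complete if every sentence appears on some path. In \cite{B01} Benioff wrote down the amplitude for a sentence and its refutation to appear in a rotated basis. He concluded that validity is in general not preserved, and proposed that it is preserved exactly when the change of basis commutes with the dynamics. The need to know the basis is discussed further in \cite{B02}.

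These arguments do not exclude a specially designed machine that is valid in all bases, or in all bases near a given one. Entangled output might be expected to help, since there are entangled states that look the same in every basis. No bound on the set of bases in which one machine can be valid appears to be known.

The main result of this paper is the exact bound. Every machine is invalid outside a set of bases of codimension two, and in almost every basis it refutes itself with probability one (Theorem \ref{nogo}). Codimension two is reached by a finite machine that is complete as well as valid (Theorem \ref{sharp}). It follows that the commutation criterion fails in both directions. The spin 2 example of \cite{B01} is treated in Theorem \ref{spin}. Theorem \ref{block} shows that all dependence on the basis can be removed by spreading a symbol over several sites.

Several ideas are taken from other work. The commutativity of observables at infinity is due to Lanford and Ruelle \cite{LR}. The description of a head by an isometry is that of finitely correlated and sequentially generated states \cite{FNW,Schon}. Totally antisymmetric states give distinct outcomes in every common basis, a property used by Cabello \cite{Cab02}. Communication without a shared frame is possible with joint measurements \cite{BRS}, and with single qubit measurements along two different directions \cite{Cab03}. Lemma \ref{avoid} says that certain spin chains are frustrated. Frustration for generic nearest neighbor interactions is studied in \cite{Mov}, but the constraints met here are not generic and need a separate argument.

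The next two sections describe the language and the machines. The upper bound is proved in Sections \ref{DVB} and \ref{US}, and the machine that attains it is built in Section \ref{VCM}. Rotations and block coding are treated in Sections \ref{ROT} and \ref{BLK}.

\section{Smullyan's Language}

The language is that of \cite{B01}. Its symbols are the spacer $0$ and the four {\em letters} $\nt$, $P$, $($, $)$. A {\em word} is a finite nonempty string of letters, and a {\em path} is an infinite string of symbols. The word $X$ {\em occurs} on a path if the string $0X0$ appears in it.

The {\em sentences} are the words $P(X)$ and $\nt P(X)$, where $X$ is a word that is not a sentence. The first asserts that $X$ occurs and the second that it does not. If the restriction on $X$ is dropped one obtains nested sentences such as $P(\nt P(X))$. All four theorems below hold with or without this restriction.

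\section{Quantum Machine Model}

The output is written on a lattice with sites $1,2,\ldots$, each with state space $\C^5$. In \cite{B01} a head with finitely many internal states starts at site 2 of a blank lattice and moves one site to the right at each step. Sites two or more places behind the head are never changed again. The machine therefore defines an {\em output state}, that is, a density matrix for each finite set of sites, with these matrices compatible under partial traces.

The negative results use only the output state. They apply equally to heads of infinite dimension, to time dependent dynamics and to machines coupled to an environment.

The positive results use a special case of the machines of \cite{B01}. The head has a finite dimensional space $H$, and it acts on each new site by an isometry
\begin{equation}
V:H\rightarrow H\otimes\C^5 .
\end{equation}
There is a unitary operator on $H\otimes\C^5$ that takes $\xi\otimes|0\rangle$ to $V\xi$. This operator, followed by the move of the head, is the step operator. Site 1 remains in the state $|0\rangle$.

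A reader measures every site in the same orthonormal basis $\{e_a\}$, indexed by the symbols. The basis is recorded as the matrix $g\in U(5)$ with rows $g_a=\langle e_a|$, in the order $0,\nt,P,(,)$. The original basis is $g=1$. The group $U(5)$ has dimension 25. The phases of the five rows do not affect the reading, so the manifold of distinct readings has dimension 20.

Reading in the basis $g$ gives a probability measure $\mu_g$ on paths. In terms of this measure, the definitions of \cite{B01} are as follows. A word is {\em printable} if it occurs with positive probability. The machine is {\em valid} in $g$ if
\begin{equation}
\begin{split}
\mu_g\bigl(P(X)\text{ occurs and }X\text{ does not}\bigr)&=0,\\
\mu_g\bigl(\nt P(X)\text{ and }X\text{ both occur}\bigr)&=0
\end{split}
\end{equation}
for all sentences. It is {\em consistent} in $g$ if $P(X)$ and $\nt P(X)$ occur together with probability zero for every $X$. It is {\em complete} in $g$ if every sentence is printable. Validity implies consistency.

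A vector $\psi\in(\C^5)^{\otimes n}$ will be regarded as a multilinear form in $n$ row vectors,
\begin{equation}
\psi(x_1,\ldots,x_n)=(x_1\otimes\cdots\otimes x_n)\psi .
\end{equation}
The amplitude of a string $w=w_1\cdots w_n$ is then $\psi(g_{w_1},\ldots,g_{w_n})$. This is a polynomial in the entries of $g$, so it is defined for all complex matrices. A polynomial that vanishes on $U(5)$ vanishes identically. The zeros of any other polynomial form a null set in $U(5)$.

\section{Dependence of Validity on the Basis}\label{DVB}

Call a string {\em rare} on a path if the number of its appearances in the first $n$ sites is $o(n)$. Call a path {\em refuted} if, for some letter $y$, neither $0\nt P(y)0$ nor $0y0$ is rare. Such a path denies infinitely often that $y$ is printed, and it prints $y$ infinitely often. Define
\begin{equation}
p(g)=\mu_g(\text{the path is not refuted}).
\end{equation}
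If the machine is valid in $g$, then $p(g)=1$.

\begin{theorem}\label{nogo}
For every output state and every $\epsilon>0$, the set $\{g\in U(5):p(g)\geq\epsilon\}$ is contained in a real algebraic set of codimension at least two. In particular this is true of the set of bases in which a machine is valid. Outside a countable union of such sets, the path is refuted with probability one.
\end{theorem}

The proof has three parts. The first shows that certain strings cannot be absent in too many bases at once. The second converts this into a bound on probabilities. The third shows that a set of codimension less than two contains too many bases.

Five families of strings are needed: the four families $\{0y0\}$, one for each letter $y$, and
\begin{equation}
\F_*=\{\,0\nt P(y)0 : y\text{ a letter}\,\}.
\end{equation}
For a family $\F$, let $R_\F$ be the set of paths on which every string of $\F$ is rare. A path that is not refuted lies in at least one $R_\F$, so
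\begin{equation}\label{union}
p(g)\leq\sum_\F\mu_g(R_\F).
\end{equation}

Call $Y\subseteq GL_5(\C)$ {\em balanced} if it is the whole group, or if it is the zero set of an irreducible polynomial $F$, not a multiple of $\det$, that is homogeneous of the same degree $\kappa\geq1$ in each of the five rows. A {\em window} for a string is a set of consecutive sites of the same length as the string.

\begin{lemma}\label{avoid}
Let $Y$ be balanced, let $\F$ be one of the five families, and let $\psi\in(\C^5)^{\otimes39}$. Suppose that for all $g\in Y$, all $w\in\F$ and all windows for $w$, the form $\psi$ vanishes when the variables in the window are replaced by $g_{w_1},g_{w_2},\ldots$. Then $\psi=0$.
\end{lemma}

This is proved in the next section.

For a string $w$ write $w(g)=g_{w_1}\otimes g_{w_2}\otimes\cdots$, and let $L_w$ be the span of the $w(g)$ with $g\in Y$. For each of the eight strings above, $\dim L_w\leq D=5^7$. A sequence $g^1,g^2,\ldots$ in $Y$ is {\em in general position} if, for each of these strings, any $D$ of the vectors $w(g^i)$ span $L_w$.

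Such a sequence can be chosen from any Zariski dense subset of $Y$. At each stage, choose the next matrix so that $w(g)$ lies outside every proper subspace of $L_w$ spanned by earlier vectors. This excludes finitely many proper closed subsets of the irreducible set $Y$, so a choice is possible. In any subsequence, each new vector then raises the dimension of the span until $L_w$ is reached.

\begin{lemma}\label{sum}
Let $g^1,g^2,\ldots$ be unitary matrices in general position in a balanced set $Y$. Then for every output state
\begin{equation}\label{sumeq}
\sum_i p(g^i)\leq5(D-1).
\end{equation}
\end{lemma}

To prove this, represent the output state by a unit vector $\Omega$ in a Hilbert space on which the operators of all sites act (the GNS representation). Reading in the basis $g$ defines a projection valued measure $E^g$ on paths, with $\mu_g(B)=\langle\Omega|E^g(B)|\Omega\rangle$.

The event $R_\F$ does not depend on any finite number of symbols. So for every $n$, the projection $E^g(R_\F)$ belongs to the von Neumann algebra generated by the sites beyond $n$. It therefore commutes with all local operators, and hence with the von Neumann algebra that they generate. That algebra contains every $E^{g'}(B)$. It follows that, for fixed $\F$, the projections
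\[
Z_i=E^{g^i}(R_\F)
\]
commute with one another, although they refer to different bases.

The product of any $D$ of the $Z_i$ is zero. Otherwise there would be a set $I$ of $D$ indices and a unit vector $\Xi$ with $Z_i\Xi=\Xi$ for all $i\in I$. Let $Q^i_{w,j}$ be the projection on the string $w$, read in the basis $g^i$ and starting at site $j$. By bounded convergence,
\begin{equation}\label{rare}
\frac1n\sum_{j\leq n}\langle\Xi|Q^i_{w,j}|\Xi\rangle\rightarrow0
\qquad(i\in I,\ w\in\F).
\end{equation}
Let $h$ be the sum of the $Q^i_{w,j}$ over $i\in I$, $w\in\F$ and all windows within sites $1,\ldots,39$. By general position, a vector in the kernel of $h$ satisfies the hypothesis of Lemma \ref{avoid}. Thus $h\geq\gamma$ for some $\gamma>0$, and the same bound holds for every translate of $h$. But Eq.~\ref{rare} shows that the average of the first $n$ translates has an expectation in $\Xi$ that tends to zero. This is a contradiction.

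Since the $Z_i$ commute and no $D$ of them have a nonzero product, every finite sum of them is at most $D-1$. Hence $\sum_i\mu_{g^i}(R_\F)\leq D-1$. Summing over the five families and using Eq.~\ref{union} proves Lemma \ref{sum}.

It remains to produce a balanced set. Let $S=\{g\in U(5):p(g)\geq\epsilon\}$, and suppose that its Zariski closure in $GL_5(\C)$ has an irreducible component $Y$ of codimension zero or one. Then $S\cap Y$ is Zariski dense in $Y$.

In the case of codimension one, $Y$ is the zero set of an irreducible polynomial $F$ that is not a multiple of $\det$. The group of row phases preserves $S$, so it permutes the components of the closure. Being connected, it preserves each of them. Hence $F$ is homogeneous in each row $a$, say of degree $k_a$.

Now consider
\[
F^*(g)=\overline{F\bigl((g^\dagger)^{-1}\bigr)}.
\]
The map $F\mapsto F^*$ is a conjugate linear automorphism of the ring $\C[g,\det^{-1}]$, so $F^*$ is irreducible in this ring. On $U(5)$ it equals $\overline F$. It therefore vanishes on $S\cap Y$, and hence on $Y$. This gives $F^*=c\,\det^r F$ for a constant $c\neq0$ and an integer $r$. The degree of $F^*$ in row $a$ is $-k_a$, so $-k_a=r+k_a$. All the $k_a$ are thus equal, and they are positive because $F$ is not constant.

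In both cases $Y$ is balanced. A sequence in general position chosen from $S\cap Y$ has $p(g^i)\geq\epsilon$ for all $i$, contrary to Lemma \ref{sum}. So the closure of $S$ has complex dimension at most 23. Since $U(5)$ is a totally real submanifold of $GL_5(\C)$, the closure meets it in a real algebraic set of dimension at most 23. Taking $\epsilon=1,\frac12,\frac13,\ldots$ gives the last statement of Theorem \ref{nogo}.

Lemma \ref{sum} also gives a test that does not depend on the machine. Independent Haar random matrices are almost surely in general position in $GL_5(\C)$, and $5(D-1)<5^8$. So for almost every list of $5^8$ bases, no machine is valid in all the bases of the list.

\section{Unavoidable Strings}\label{US}

This section proves Lemma \ref{avoid}. A polynomial that vanishes on $Y$ is divisible by $F$, or is zero if $Y$ is the whole group. In either case it is zero if its degree in some row is less than $\kappa$. A multilinear form is antisymmetric in two variables exactly when it vanishes on setting them equal. A form that is antisymmetric in six variables from $\C^5$ is zero.

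Let $\F=\{0y0\}$. The amplitudes involve only two rows of $g$, so they vanish identically. Thus $\psi$ is antisymmetric in $x_j,x_{j+2}$ for every $j$. It is then antisymmetric in $x_1,x_3,\ldots,x_{11}$, and $\psi=0$.

Now let $\F=\F_*$. The windows start at $j=1,\ldots,33$. Say that window $j$ is {\em activated} when one sets $x_{j+6}=x_j$ and sets $x_{j+4}$ equal to one of $x_{j+1},x_{j+2},x_{j+3},x_{j+5}$. These four choices correspond to the four letters $y$. The hypothesis says that after activation $\psi$ is divisible by
\begin{equation}\label{div}
F(x_j,x_{j+1},x_{j+2},x_{j+3},x_{j+5}).
\end{equation}
Divisibility persists if further variables are identified, where divisibility by zero means vanishing.

The first step is to show that
\begin{equation}\label{claim}
\text{$\psi$ vanishes on activating any window $j$ with $5\leq j\leq30$.}
\end{equation}
This is immediate if $Y$ is the whole group. It is also immediate if $\kappa\geq2$, because each amplitude is linear in some row. So assume that $F$ is multilinear. Because $F$ is not a multiple of $\det$, it is not antisymmetric in all five arguments.

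Renumber the sites so that the window is window $0$. Windows $-4,\ldots,3$ are then available. Suppose that setting $x_6=x_0$ and $x_4=x_t$, with $t\in\{1,2,3,5\}$, gives
\begin{equation}\label{fact}
F(x_0,x_1,x_2,x_3,x_5)\,B,\qquad B\neq0.
\end{equation}
By counting degrees, $B$ is multilinear in $x_0$, $x_t$ and the variables $x_i$ with $i<0$ or $i>6$, and contains no other variables. Replacing a variable of $B$ by one that it does not contain is only a renaming, and leaves $B$ nonzero.

The method is to activate a second window. If the five arguments of the new divisor are distinct variables, the divisor is irreducible and contains each of them. It must then divide one of the two factors in Eq.~\ref{fact}. There are three cases.

{\em Case $t=5$.} Activate window $-3$ by setting $x_{-3}=x_3$ and $x_{-2}=x_1$. This only renames variables in $B$. The divisor is $F(x_3,x_1,x_{-1},x_0,x_2)$. The first factor lacks $x_{-1}$ and the second lacks $x_2$, so neither is divisible. This is a contradiction.

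{\em Case $t=1$ or $2$.} Activate window $3$ by setting $x_9=x_3$ and setting $x_7$ equal to $x_t$, $x_0$, $x_8$ or $x_5$. The divisor is $F(x_3,x_t,x_5,x_0,x_8)$. The first factor lacks $x_8$, so the divisor must divide the second. For the first three choices the second factor lacks $x_5$, so it is zero. Hence $B$ is antisymmetric in $x_t,x_7,x_0,x_8$. The fourth choice is a renaming, and it shows that
\[
B=F(x_9,x_t,x_7,x_0,x_8)\,B',
\]
where $B'\neq0$ contains none of these five variables. So $F$ is antisymmetric in its last four arguments.

Return to Eq.~\ref{fact} and activate window $-1$ by setting $x_{-1}=x_5$ and $x_3=x_0$. The divisor is $F(x_5,x_0,x_1,x_2,x_t)$, which is now known to be zero. The factor $B$ is only renamed, so $F(x_0,x_1,x_2,x_0,x_5)=0$. Thus $F$ is antisymmetric in all five arguments, which is a contradiction.

{\em Case $t=3$.} Since $x_4=x_3$ already, setting $x_{-1}=x_5$ activates window $-1$. The divisor is $F(x_5,x_0,x_1,x_2,x_3)$. The second factor lacks $x_1$, so the divisor is proportional to $F(x_0,x_1,x_2,x_3,x_5)$. A cyclic shift of its arguments therefore multiplies $F$ by a constant. The cyclic shifts of any one transposition generate the symmetric group on five objects. So a contradiction follows if $F$ is antisymmetric in a single pair of arguments.

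To find such a pair, return to Eq.~\ref{fact}, set $x_{-4}=x_2$, and activate window $-4$ in two ways.

First set $x_{-1}=x_0$. The divisor is $F(x_2,x_{-3},x_{-2},x_0,x_1)$. The first factor is nonzero and lacks $x_{-3}$, while the second lacks $x_1$. So the second factor is zero, and $B$ is antisymmetric in $x_{-1},x_0$.

Instead set $x_0=x_1$, which is a renaming in $B$. The first factor becomes $F(x_1,x_1,x_2,x_3,x_5)$. If it is zero, $F$ is antisymmetric in its first two arguments. If it is not, the divisor $F(x_2,x_{-3},x_{-2},x_{-1},x_1)$ must divide the second factor, since the first lacks $x_{-1}$. Then
\[
B=F(x_{-4},x_{-3},x_{-2},x_{-1},x_0)\,B',
\]
with $B'\neq0$ free of these five variables. The antisymmetry of $B$ makes $F$ antisymmetric in its last two arguments. Either way the required pair exists, and statement (\ref{claim}) is proved.

The second step compares adjacent windows, in the original numbering. For $5\leq j\leq30$, statement (\ref{claim}) says that after setting $x_{j+6}=x_j$, the form is antisymmetric in $x_{j+4}$ and each of the other four middle variables. It is therefore antisymmetric in all five of them, so
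\begin{equation}\label{det}
\psi\big|_{x_{j+6}=x_j}=\det(x_{j+1},\ldots,x_{j+5})\,A_j ,
\end{equation}
where $A_j$ contains none of $x_{j+1},\ldots,x_{j+5}$.

Let $j\leq29$, and set also $x_{j+7}=x_{j+1}$ and $x_{j+2}=x_j$. The middle variables $x_{j+2}$ and $x_{j+6}$ of window $j+1$ are now equal. So the left side of Eq.~\ref{det} vanishes, by the same equation for $j+1$. On the right side, the determinant still has five distinct arguments, and $A_j$ is only renamed. Hence $A_j=0$.

Thus $\psi$ is antisymmetric in $x_j,x_{j+6}$ for $5\leq j\leq29$. It is then antisymmetric in the six variables $x_5,x_{11},x_{17},x_{23},x_{29},x_{35}$, so $\psi=0$. This proves Lemma \ref{avoid}, and with it Theorem \ref{nogo}.

\section{A Valid and Complete Machine}\label{VCM}

For a unit vector $v\in\C^5$ define the set of bases
\begin{equation}
\mathcal{B}_v=\{g\in U(5): g_0v=0,\ \ g_yv\neq0\text{ for every letter }y\}.
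\end{equation}
The map $g\mapsto gv$ is a submersion onto the unit sphere, so $\mathcal{B}_v$ is a nonempty submanifold of codimension two. It contains the original basis if $v$ is the equal superposition of the four letter states.

\begin{theorem}\label{sharp}
For every $v$ there is a machine with 135 internal states that is valid and complete in every basis of $\mathcal{B}_v$.
\end{theorem}

The construction rests on the lengths of the sentences. The word $P(X)$ is three symbols longer than $X$, and $\nt P(X)$ is four symbols longer. Suppose that the words occurring on a path are exactly those whose length is congruent to $q$ modulo 3. If $P(X)$ occurs, then $X$ has length congruent to $q$ and also occurs. If $\nt P(X)$ occurs, then $X$ has length congruent to $q-1$ and does not occur. So all sentences on the path are true, including nested ones.

It is therefore enough to build, for each $q=0,1,2$, a machine whose paths have this property with probability one in every basis of $\mathcal{B}_v$. The direct sum of the three machines, started in an equal superposition, has the average of their output measures. It is valid, and it is complete because every sentence has its length in one of the three classes.

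The difficulty is to control the positions of the spacers without knowing $e_0$. Let $W=v^\perp$, so that $e_0\in W$. A site in the state $v$ is never read as a spacer. Let $\theta$ be a totally antisymmetric unit vector in $W^{\otimes4}$. Expanding $\theta$ in an orthonormal basis of $W$ that contains $e_0$ shows that exactly one of its four sites is read as a spacer.

Define a {\em wall} to be ten consecutive sites, with $\theta$ on the first, fourth, seventh and tenth, and with $v$ on the other six. A wall contains exactly one spacer. Its position is random, but it is fixed modulo 3. The machine will write walls separated by runs of $v$ whose lengths are congruent to $q$.

Let $\Lambda^k\subseteq W^{\otimes k}$ be the space of antisymmetric tensors, so that $\Lambda^k\subseteq\Lambda^{k-1}\otimes W$. The head space is
\begin{equation}
H_q=C\oplus\bigoplus_{k=1}^{3}\bigl(\Lambda^k_0\oplus\Lambda^k_1\oplus\Lambda^k_2\bigr).
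\end{equation}
Here $C$ is a counter with orthonormal basis $\chi_r$, indexed by $r$ modulo 3, and each $\Lambda^k_i$ is a copy of $\Lambda^k$. The dimension is $3+3(4+6+4)=45$, so the three machines together have 135 states. Put $\Lambda^0_0=\C\chi_0$, and let $\alpha_i$ be the copy in $\Lambda^k_i$ of $\alpha\in\Lambda^k$. Define
\begin{equation}
\begin{aligned}
V\chi_r&=\chi_{r+1}\otimes v &&(r\neq q),\\
V\chi_q&=(\chi_{q+1}\otimes v+\theta)/\sqrt2, &&\text{with $\theta$ viewed in }\Lambda^3_0\otimes W,\\
V\alpha_i&=\alpha_{i+1}\otimes v &&(i=0,1),\\
V\alpha_2&=\alpha, &&\text{with $\alpha$ viewed in }\Lambda^{k-1}_0\otimes W.
\end{aligned}
\end{equation}
Distinct counter states and distinct summands have orthogonal images. For the two images that involve $\chi_0$, this follows from $v\perp W$. Hence $V$ is an isometry. The head starts in $\chi_0$.

At any time the state is a superposition of histories, in each of which runs of $v$ of length congruent to $q$ alternate with walls. The last run or wall may be unfinished, and an unfinished wall contains at most one spacer. A string of positive probability has nonzero amplitude in at least one history. In that history successive spacers lie in successive walls, so the word between them has length congruent to $q$. If site 1 is read as a spacer, it is in the position of the last site of a preceding wall, and the same conclusion holds. So no word of another length occurs.

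It remains to show that every word $X$ of length congruent to $q$ occurs with probability one. This needs care, because different histories can interfere. For $e\in\C^5$ put $K_e=(1\otimes\langle e|)V$. For a string $w=w_1\cdots w_n$ put $K_w=K_{e_{w_n}}\cdots K_{e_{w_1}}$. The probability that the next symbols read are $w$, when the head is in the state $\xi$, is $\|K_w\xi\|^2$.

First, $K_{0X0}$ does not annihilate $\Lambda^1_2$. Start with the copy of $e_0$ in $\Lambda^1_2$. Reading the first spacer gives $\chi_0$. After $X$ is read, the component in $C$ comes only from the history that writes $v$ throughout, because a finished wall would contain a spacer. This component is a nonzero multiple of $\chi_q$, since $g_yv\neq0$ for all letters $y$. Reading the last spacer gives a component in $\Lambda^3_0$. This comes only from $\chi_q$, and it is nonzero.

Second, every nonzero subspace $N\subseteq H_q$ that is invariant under all the $K_e$ contains $\Lambda^1_2$. Each $K_e$ moves the nine summands $\Lambda^k_i$ one step toward $C$, and the first of them receives a contribution only from $C$. If $N$ were orthogonal to $C$, every product of nine of the $K_e$ would annihilate $N$. This is impossible because $V$ is an isometry.

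So some vector of $N$ has a nonzero component in $C$. The operator $K_v^3$ annihilates all the $\Lambda^k_i$ and equals $1/\sqrt2$ on $C$. Applying it, and then a suitable power of $K_v$, gives a vector $\eta\in N\cap C$ with a nonzero component along $\chi_q$. For any orthonormal basis $f_1,\ldots,f_4$ of $W$, the vector
\[
K_v^2K_{f_3}K_v^2K_{f_2}K_v^2K_{f_1}\eta
\]
is a nonzero multiple of the copy of $f_4$ in $\Lambda^1_2$. Since $f_4$ is an arbitrary unit vector of $W$, it follows that $\Lambda^1_2\subseteq N$.

Now let $N$ consist of all $\xi$ with $K_{0X0}K_w\xi=0$ for every string $w$, including the empty string. This subspace is invariant and does not contain $\Lambda^1_2$, so it is zero. Since $H_q$ has finite dimension, there are $m$ and $\delta>0$ such that, from every state of the head, $0X0$ appears within the next $m$ sites with probability at least $\delta$. The probability that it fails to appear in $k$ successive blocks of $m$ sites is at most $(1-\delta)^k$. So $X$ occurs with probability one, which proves Theorem \ref{sharp}.

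\section{Completeness and Rotation of the Axis}\label{ROT}

In the example of \cite{B01} each site is a spin 2 system. The symbols are assigned to the projections $m=-2,\ldots,2$, and the reader may use the wrong axis. These readings form only a two dimensional family, so Theorem \ref{nogo} does not decide what happens to them.

In fact a machine can be valid for every axis. Assign $P$ to $m=0$, and let the machine write successive pairs of sites in the state of total spin zero. Along any axis the two projections in a pair are opposite. Every $P$ in these pairs then has another $P$ next to it, so no sentence occurs. The next result shows that such robustness is incompatible with completeness.

\begin{theorem}\label{spin}
Fix any assignment of symbols to spin 2 projections. If a machine is complete for one axis, then for almost every axis every finite string appears with positive probability. In particular the machine is inconsistent, and hence invalid, for almost every axis. The same statements hold with axes replaced by bases $g\in U(5)$.
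\end{theorem}

At least one of the projections $\pm2$ is assigned to a letter $y$. Let $w$ be any string, of length $n$. By completeness the sentence $P(y^n)$ is printable for the given axis. So there are $n$ consecutive sites, and a vector $\psi$ in the support of their density matrix, for which the run $y^n$ has nonzero amplitude.

Realize spin 2 as the symmetric subspace of $(\C^2)^{\otimes4}$. An axis is described by a matrix in $SU(2)$, with rows $\xi$ and $\eta$. The bra for the projection $m$ is the restriction to the symmetric subspace of
\begin{equation}
\binom{4}{2+m}^{1/2}\xi^{\otimes(2+m)}\otimes\eta^{\otimes(2-m)}.
\end{equation}
The amplitude of $w$ in $\psi$ is therefore a homogeneous polynomial in $(\xi,\eta)$. The bra for $y$ along the given axis is $\zeta^{\otimes4}$, where $\zeta$ is one of the two rows for that axis. At $\xi=\eta=\zeta$ the polynomial equals a positive multiple of the amplitude of $y^n$. So it is not identically zero.

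The real multiples of $SU(2)$ form a real vector space whose complex span is the space of all $2\times2$ matrices. A nonzero homogeneous polynomial therefore cannot vanish on all of $SU(2)$, and its zeros there form a null set. There are only countably many strings $w$, which gives the first statement. The choice $w=0P(P)0\nt P(P)0$ gives inconsistency.

For general bases, take any letter $y$. The amplitude of $w$ is again a nonzero polynomial, as is seen by setting all five rows of $g$ equal to the bra for $y$ in the given basis. This proves Theorem \ref{spin}.

\section{Symbols Written on Several Sites}\label{BLK}

So far each site has carried one symbol. Suppose now that the reader still measures each site separately, in one basis unknown to the machine, but obtains a symbol from each block of outcomes by a fixed rule.

\begin{theorem}\label{block}
There are a machine with a finite head, and a rule assigning a symbol to each block of 30 outcomes, such that the resulting text has the same distribution in every basis and is valid and complete.
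\end{theorem}

The proof begins with a way to write one bit on ten sites. Denote the ten variables by $s,A,s',A'$, where $s$ and $s'$ are single rows and $A$ and $A'$ are lists of four rows. Fix a nonzero linear form $f$ and a nonzero row $z$, and define
\begin{equation}
\begin{aligned}
\Phi_0&=\det(s,A)\det(s',A'),\\
\Phi_1&=f(s)\det(z,A')\det(s',A)-f(s')\det(z,A)\det(s,A').
\end{aligned}
\end{equation}
The form $\Phi_1$ is nonzero, since the irreducible polynomial $\det(s',A)$ divides its first term but not its second.

The reader records the bit 0 if each of the two groups of five sites shows five different symbols, and records 1 otherwise. In every basis the state $\Phi_0$ gives 0 with certainty.

In every basis the state $\Phi_1$ gives 1 with certainty. To see this, evaluate it on rows of $g$ such that each group contains all five rows. If $s\neq s'$, then $s'$ appears in $A$ and $s$ appears in $A'$, so both terms vanish. If $s=s'$, then $A'$ is a permutation of $A$, and the two terms cancel.

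Assign distinct strings of three bits to the five symbols. Let $J|a\rangle$ be the product of the three normalized states $\Phi_b$ for the bits of the symbol $a$. These five states on 30 sites are orthonormal. If $\Pi^g_a$ is the projection on the outcomes in the basis $g$ that the reader decodes as $a$, then
\begin{equation}
\Pi^g_aJ=J|a\rangle\langle a|
\end{equation}
for every $g$. Reading an encoded output in any basis thus gives the same distribution as reading the unencoded output in the original basis.

Apply $J$ to each site written by the machine of Theorem \ref{sharp}, with $v$ chosen so that $1\in\mathcal{B}_v$. The new head holds the unwritten part of the current block in a buffer of at most 29 sites, and releases one site at each step. It is again finite and is described by an isometry. The reader takes site 1 to be a spacer and starts the blocks at site 2. This proves Theorem \ref{block}.

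\section{Discussion}

The criterion of \cite{B01} says that a change of basis $u$ preserves validity if and only if $u$ commutes with the dynamics. For a fixed machine whose output is read in the new basis, neither implication holds.

A head that only moves, and writes nothing, commutes with the action of every $u$ on every site. It is valid in the original basis. By Theorem \ref{nogo} it is invalid for almost every $u$. This remains true if the first two sites of the initial state are transformed, as is done in \cite{B01}.

For the converse, take the machine of Theorem \ref{sharp} with $1\in\mathcal{B}_v$, and let $u$ fix $|0\rangle$ and act on the letter states. For almost every such $u$ the new basis lies in $\mathcal{B}_v$, so validity and completeness are preserved. But if $u$ on the site being written commuted with the interaction, one would have $(1\otimes u)V=V$. This would force $uv=v$, which is false for almost every such $u$.

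The order in which the machine and the bases are chosen matters. Any given machine fails in almost every basis. Yet for almost every choice of four bases there is one machine that is valid and complete in all four. One takes $v$ orthogonal to the four spacer vectors, and almost surely $v$ is orthogonal to none of the letter vectors. By Section \ref{DVB}, the corresponding statement for $5^8$ bases is false, even for validity alone. The largest possible number is not determined here, and no attempt has been made to minimize the numbers 39, 135 and 30.

Theorem \ref{sharp} also bears on the existence of valid and complete dynamics in a single basis. A solution is described in \cite{B99} for a slightly generalized type of step operator. The present machine has a finite head and a step operator of the kind used in \cite{B01}, and it allows nested sentences.

It is suggested in \cite{B01} that output with meaning may have to be essentially classical, mainly because a reader would otherwise need to know the basis. Theorem \ref{nogo} confirms the difficulty for every machine that writes one symbol per site. Theorem \ref{block} shows that this reason does not force the output to be classical. Entangled output can be read without error, one site at a time, by a reader who knows nothing about the basis used by the writer.

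Lemma \ref{avoid} uses the particular spelling of the shortest sentences, so another syntax would need its own calculation. Theorem \ref{spin} is less sensitive to syntax. Its proof needs only that the language have sentences containing arbitrarily long runs of the chosen letter. The extension of the language by a symbol for self reference, and the relation of meaning to algorithmic complexity, are also discussed in \cite{B01} but have not been treated here.

\section{Summary and Conclusion}

The dependence of validity on the reading basis has been determined for the quantum version of Smullyan's machine. Within the 20 dimensional manifold of readings, the set on which one machine is valid has dimension at most 18. This value is reached by a finite machine that is also complete. In almost every basis, every machine prints both a denial and the word denied, with positive upper frequency and with probability one.

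For spin 2 systems, validity for all axes is possible, but completeness for one axis implies inconsistency for almost all axes. Finally, the dependence on the basis disappears when each symbol is written in a suitable entangled state of 30 sites.

\end{document}
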